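\documentclass[twocolumn,aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Is $\Lambda$CDM an effective creation cosmology after structures form?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the equivalence between gravitationally induced particle creation and $\Lambda$CDM can be made exact, with no symmetry or perturbative expansion, while respecting both the second law and the free fall of the created matter. Existing CCDM models keep the equivalence only by destroying particles wherever matter contracts, and no choice of rates in a comoving mixture avoids this. The vacuum density must instead be carried by a steady stream of created matter with its own velocity. We prove that every globally hyperbolic solution with $\Lambda>0$ and matter obeying the strong energy condition admits such a stream in the entire past of any Cauchy surface of mean curvature $K\geq\sqrt{3\Lambda}$. The stream is geodesic, may consist of any species, and has creation rate $\Gamma\geq\sqrt{3\Lambda}$ even inside virialized halos. It is the only irrotational geodesic flow normal to the surface that the second law allows, and the threshold on $K$ is optimal. Without free fall, the equivalence extends to the whole of any spatially compact, orientable universe that starts out expanding.
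\end{abstract}
\pacs{98.80.-k, 95.35.+d, 95.36.+x}
\keywords{Cosmology; dark energy; matter creation}\maketitle

\noindent {\bf 1. Introduction.\,} The $\Lambda$CDM model accounts for cosmic acceleration with one constant whose value has no accepted explanation \cite{Weinberg}. Since Einstein's equations respond only to the total energy-momentum tensor, gravitational observations cannot tell how that tensor is divided among its sources \cite{Kunz}. One may therefore ask whether $\Lambda$ is the effective description of some other physical process.

Gravitationally induced particle production, which is accompanied by a negative pressure \cite{Prigogine,CLW}, is a long-standing candidate. Lima, Jesus and Oliveira \cite{LJO} found a rate for which the creation of cold dark matter (CCDM) gives the $\Lambda$CDM expansion history. The degeneracy was later carried to linear and higher order perturbations \cite{Ramos,Vargas}. Lima, Santos and Cunha \cite{LSC}, hereafter LSC, extended it to any number of non-relativistic species, on the grounds that a gravitational process should be universal. The kinetic theory of such mixtures has since been developed in Friedmann-Robertson-Walker (FRW) backgrounds, where the creation of CMB photons was found to break the emulation \cite{Kinetic}.

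The physical content of this mechanism lies in its thermodynamics. ``Adiabatic'' creation produces entropy in proportion to the particles, so the second law forbids their destruction. In the quoted works this condition is examined in the expanding background, where it holds. The actual Universe, however, contains regions that have stopped expanding, and a question is left open: {\it can irreversible creation still replace $\Lambda$ once galaxies and clusters have formed?}

An older line of work points to an answer. McCrea \cite{McCrea} described the steady state theory within general relativity by a medium of pressure $-\rho$. Gibbons \cite{Gibbons} noted that any geodesic vorticity-free congruence recasts a solution with $\Lambda$ as a steady state solution. Such congruences are far from unique, generally cover only part of the spacetime, and may destroy particles as well as create them. A steady state reading of the late acceleration has also been studied recently in trace-free gravity, at the background and linear levels \cite{Uzan}.

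In this {\it Letter}, we answer the question in the fully nonlinear theory. We first show that the second law forces the created part of the matter to move separately from the clustered part. We then construct its flow globally, through caustics, and prove that the second law selects it uniquely. The resulting cosmology contains the LSC model wherever the latter is irrotational and thermodynamically consistent, and it remains exactly equivalent to $\Lambda$CDM where that model is no longer consistent.
\vspace{0.2cm}

\noindent {\bf 2. Two-stream CCDM cosmology}

\vspace{0.2cm}
We use the signature $(+,-,-,-)$ and $c=1$. By a $\Lambda$ solution we mean a smooth, connected, globally hyperbolic spacetime $M$ on which
\begin{equation}\label{EFE}
G_{\mu\nu}=8\pi G\,(\tilde T_{\mu\nu}+\rho_\Lambda g_{\mu\nu}),
\end{equation}
where $8\pi G\rho_\Lambda=\Lambda\equiv3H_\Lambda^2>0$. The tensor $\tilde T_{\mu\nu}$ describes ordinary matter of any kind. Multistreaming halos are included by treating the dark matter as a collisionless gas with a smooth distribution function.

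Let us now set $\Lambda=0$ and consider separately conserved fluids endowed with creation. Each has a four-velocity $u_i^\mu$, an expansion $\theta_i=\nabla_\mu u_i^\mu$, a density $\rho_i>0$, a kinetic pressure $p_i\geq0$ and a creation pressure $P_{ci}$:
\begin{eqnarray}
T_i^{\mu\nu}&=&W_i\,u_i^\mu u_i^\nu-(p_i+P_{ci})\,g^{\mu\nu},\label{Ti}\\
W_i&\equiv&\rho_i+p_i+P_{ci}.\nonumber
\end{eqnarray}
For ``adiabatic'' creation at a rate $\Gamma_i$, the number and entropy densities $n_i,s_i>0$ obey \cite{Prigogine,CLW}
\begin{gather}
\nabla_\mu(n_iu_i^\mu)=n_i\Gamma_i,\qquad \nabla_\mu(s_iu_i^\mu)=s_i\Gamma_i,\label{bal}\\
P_{ci}\,\theta_i=-(\rho_i+p_i)\,\Gamma_i.\label{Pc}
\end{gather}
The second law is thus $\Gamma_i\geq0$, that is,
\begin{equation}\label{irr}
P_{ci}\,\theta_i\leq0 .
\end{equation}
This inequality is not special to the adiabatic case. Energy conservation and the Gibbs relation give, in general,
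\[
-P_{ci}\theta_i={\cal T}_i\nabla_\mu(s_iu_i^\mu)+\mu_i\nabla_\mu(n_iu_i^\mu).
\]
Hence (\ref{irr}) holds whenever the temperature ${\cal T}_i$ and chemical potential $\mu_i$ are non-negative and neither entropy nor particles are destroyed. We call a fluid satisfying (\ref{irr}) {\it irreversible}.

The LSC model takes $p_i=\epsilon_i\rho_i$ and $P_{ci}=-(1+\epsilon_i)\lambda_i$. Here $\lambda_i=\alpha_i\rho_{co}$ are constants and $\rho_{co}$ is the present critical density. With $\tilde\rho_i=\rho_i-\lambda_i$, Eqs. (\ref{Ti}) and (\ref{Pc}) become
\begin{eqnarray}
T_i^{\mu\nu}&=&(1+\epsilon_i)\tilde\rho_iu_i^\mu u_i^\nu-\epsilon_i\tilde\rho_ig^{\mu\nu}+\lambda_ig^{\mu\nu},\label{split}\\
\Gamma_i&=&\lambda_i\theta_i/\rho_i.\label{rate}
\end{eqnarray}
The first line is the dark degeneracy \cite{Kunz}, and gives (\ref{EFE}) with $\rho_\Lambda=\sum_i\lambda_i$. The second shows that the rate has the sign of the local expansion.

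Consider instead a {\it steady} fluid, defined by $W=0$. Its energy-momentum tensor is $\rho g^{\mu\nu}$, so conservation makes $\rho$ a constant $\lambda$. Taking $n$, $s$ and $p$ constant as well, Eqs. (\ref{Ti})--(\ref{Pc}) are solved by
\begin{equation}\label{steady}
T^{\mu\nu}=\lambda g^{\mu\nu},\quad P_c=-(\lambda+p),\quad \Gamma=\nabla_\mu u^\mu ,
\end{equation}
for any equation of state and any unit timelike field $u^\mu$. The freedom in $u^\mu$ is the familiar absence of a vacuum rest frame \cite{Wands}. It matters here because the particle and entropy currents do depend on $u^\mu$.

In the {\it two-stream} model each species has an ordinary part, included in $\tilde T_{\mu\nu}$, and a steady part of density $\lambda_i\geq0$, with $\sum_i\lambda_i=\rho_\Lambda$. The steady parts interact only gravitationally and share one velocity $u^\mu$. By (\ref{steady}) they then have a single universal rate $\Gamma$, whether they are relativistic or not. The field equations without $\Lambda$ coincide with (\ref{EFE}).

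In a flat FRW geometry with comoving $u^\mu$, adding the two parts gives
\begin{equation}
\rho_i=(\rho_{io}-\alpha_i\rho_{co})a^{-3(1+\epsilon_i)}+\alpha_i\rho_{co},
\end{equation}
with creation pressure $-(1+\epsilon_i)\alpha_i\rho_{co}$. This is the LSC solution, and their supernova estimate $\sum_i\alpha_i=0.722\pm0.021$ carries over unchanged. Away from homogeneity, the problem is to find a field $u^\mu$ that never contracts.
\vspace{0.2cm}

\noindent {\bf 3. Evolution beyond turnaround} - The perturbative studies of CCDM \cite{Ramos,Vargas,LSC} separate a clustered and a smooth density but give them the same velocity. We now show that a second velocity is unavoidable, whatever the creation rates.

Take a $\Lambda$ solution with dust, $\tilde T^{\mu\nu}=\tilde\rho\,U^\mu U^\nu$ with $\tilde\rho>0$, and let $\theta_U=\nabla_\mu U^\mu$. Suppose that its metric is reproduced by a finite irreversible mixture whose components are either steady ($W_i\equiv0$) or {\it clustering} ($W_i>0$). We assume that the clustering velocities span at most three dimensions at each event. This covers a comoving mixture of any size, as well as up to three independent flows.

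Let $\lambda_s$ be the constant total density of the steady components, and let $P=\sum_{\rm cl}(p_i+P_{ci})$, summed over the clustering ones. Equality of the two sources reads
\begin{equation}\label{match}
\sum_{\rm cl}W_iu_i^\mu u_i^\nu=\tilde\rho\,U^\mu U^\nu+(\rho_\Lambda-\lambda_s+P)\,g^{\mu\nu}.
\end{equation}
Contract this once with a spacelike vector $\xi^\mu$ orthogonal to all the clustering velocities. The left side vanishes and $\xi^\mu$, $U^\mu$ are linearly independent, so
\begin{equation}\label{Pconst}
P=\lambda_s-\rho_\Lambda .
\end{equation}
Contracting (\ref{match}) twice with any vector orthogonal to $U^\mu$ then shows that $u_i^\mu=U^\mu$ for every clustering component.

At an event where $\theta_U<0$, condition (\ref{irr}) makes every clustering $P_{ci}$ non-negative, so $\lambda_s\geq\rho_\Lambda$. If these components have $p_i=0$, an event with $\theta_U>0$ gives the opposite inequality. In that case $P\equiv0$. The $P_{ci}$ have a common sign wherever $\theta_U\neq0$, so each $P_{ci}\theta_U$ vanishes everywhere, and with it $\Gamma_i$. Finally, a steady component has $P_{ci}<0$ and can never contract. We have obtained:

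\vspace{0.1cm}
\noindent(I) {\it If such a mixture reproduces a dust solution that contracts somewhere, its steady components carry at least the whole vacuum density, and they cannot follow the dust. If the clustering components are non-relativistic and the dust also expands somewhere, then $\lambda_s=\rho_\Lambda$ and no clustering component is created.}
\vspace{0.1cm}

The two-stream structure is therefore forced. The obstruction also sets in at modest densities, as a variant of the usual comparison with spherical collapse \cite{Collapse} shows. Follow an element of irrotational dust up to proper age $t$. Write $\theta_U=3\dot\ell/\ell$ with $\ell(t)=1$, and set $\eta=\tilde\rho(t)/\rho_\Lambda$. Whatever the shear, Raychaudhuri's equation gives $\ddot\ell\leq H_\Lambda^2(\ell-\eta/2\ell^2)$. If the element has never contracted, $\dot\ell^2-H_\Lambda^2(\eta/\ell+\ell^2)$ is non-increasing, and so
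\[
\dot\ell^{\,2}\geq H_\Lambda^2\frac{1-\ell}{\ell}(\eta-\ell-\ell^2)\geq H_\Lambda^2(\eta-2)\frac{1-\ell}{\ell}.
\]
For $\eta>2$ we have $\ddot\ell<0$, hence $\dot\ell>0$ before $t$. Integrating $d\ell/\dot\ell$ yields
\begin{equation}\label{ceiling}
\eta\leq2+\frac{\pi^2}{4H_\Lambda^2t^2},
\end{equation}
which is trivially true for $\eta\leq2$. For $\Omega_\Lambda=0.722$ the present age satisfies $H_\Lambda t_0\simeq0.837$, and the bound is $\eta\lesssim5.5$, less than 15 times the mean matter density. By (\ref{rate}), the LSC model has violated the second law in every such element that is denser than this today.

Small departures from the exact equivalence do not help. An irreversible mixture with a single velocity has total pressure $P\geq0$ wherever it contracts, whereas $P=-\rho_\Lambda$ in the background. Along a curve orthogonal to the flow that joins two such places, Euler's equation bounds the non-gravitational acceleration $A$ by
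\[
\int|A|\,dl\geq\frac{\rho_\Lambda}{\max|\sum_iW_i|}.
\]
At 200 times the mean density the right side is about $10^{-2}$, while the potential of a cluster is of order $10^{-5}$.
\vspace{0.2cm}

\noindent {\bf 4. Free fall of the created matter} - It remains to construct the steady stream. In the spirit of the equivalence principle, we require it to move on geodesics, and we take it irrotational. The difficulty is that smooth flows of this kind are focused by matter, just as the dust is. We therefore allow the velocity to jump.

Let $\Sigma$ be a smooth spacelike Cauchy surface, not necessarily compact, and let $\Omega=I^-(\Sigma)$ be its past. Its mean curvature $K$ is the expansion of its future unit normal, equal to $3H$ for an FRW slice. A {\it free stream normal to $\Sigma$} is a field $u^\mu=\nabla^\mu\phi$ that is future directed and of unit norm almost everywhere, where $\phi$ is locally Lipschitz on $\Omega$ and extends continuously by zero to $\Sigma$. Wherever $\phi$ is smooth, $u^\nu\nabla_\nu u_\mu=\frac12\nabla_\mu(u^\nu u_\nu)=0$. The stream is irreversible if $\Gamma=\nabla_\mu u^\mu\geq0$ as a distribution:
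\begin{equation}\label{weak}
-\int_\Omega u^\mu\nabla_\mu\chi\,dV\geq0
\end{equation}
for every smooth $\chi\geq0$ of compact support in $\Omega$. Then $\Gamma$ is a non-negative measure, and (\ref{bal})--(\ref{Pc}) hold as identities between measures. Since $u^\mu$ is locally bounded, mollification extends (\ref{weak}) to Lipschitz $\chi$.

Let $d(x)$ be the greatest proper time along a causal curve from $x\in\Omega$ to $\Sigma$. We use the following known facts.

(a) The function $d$ is finite and continuous, and it vanishes on $\Sigma$ \cite{ONeill}. It is thus the regular cosmological time of $\Omega$ with reversed time orientation, so it is locally Lipschitz on $\Omega$ (Theorem 1.2 of \cite{AGH}). Likewise, the Lorentzian distance $d_q$ from an event $q$ is continuous, vanishes outside $I^+(q)$, and is locally Lipschitz inside. There its gradient is a future unit vector almost everywhere.

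(b) Let $\gamma_y(\tau)$ be the past directed unit geodesic normal to $\Sigma$ at $y$, and let $c(y)=\sup\{\tau: d(\gamma_y(\tau))=\tau\}$. The map $(\tau,y)\mapsto\gamma_y(\tau)$ is a diffeomorphism from the open set $0<\tau<c(y)$ onto $\Omega$ minus the cut locus, a closed set of measure zero \cite{TG}.

It follows that
\begin{equation}\label{flow}
u^\mu=-\nabla^\mu d
\end{equation}
is a free stream normal to $\Sigma$, equal to $-\partial_\tau$ off the cut locus. Let $\theta$ be its expansion there. The volume element is $dV=J\,d\tau\,dA$, with $J>0$ and $\partial_\tau J=-\theta J$.

Suppose first that $\theta\geq0$. Let $\chi(x,v)\geq0$ be a smooth function of position and four-velocity that vanishes for $x$ outside a compact subset of $\Omega$. Let ${\cal L}$ be the Liouville operator, the derivative along future directed geodesics. On the stream, $v=u(x)$, we have ${\cal L}\chi=-\partial_\tau\chi$. Integrating by parts along each $\gamma_y$ gives
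\begin{equation}\label{source}
-\int_\Omega{\cal L}\chi\,dV=\int_\Omega\chi\,\theta\,dV+\int_\Sigma(\chi J)\big|_{\tau=c(y)}\,dA .
\end{equation}
The last integrand is zero when $\gamma_y$ does not extend to $c(y)$, because an inextendible causal curve leaves every compact set for good. Both terms on the right are non-negative.

For $\chi=\chi(x)$, Eq. (\ref{source}) proves (\ref{weak}), with $\Gamma$ equal to $\theta$ plus a non-negative measure on the cut locus. For general $\chi$, it says that the phase-space density of the stream obeys the collisionless Boltzmann equation with a non-negative source. The jumps in $u^\mu$ are thus places of birth only. Once created, each element falls freely until it reaches $\Sigma$. This kind of positivity at the cut locus is known from d'Alembert comparison theory \cite{Comparison}.

Now let $V^\mu=\nabla^\mu\phi$ be {\it any} irreversible free stream normal to $\Sigma$. We make no assumption on $\theta$, and we set $w=-d-\phi$. Two future unit vectors satisfy $u_\mu V^\mu\geq1$. Hence $-\partial_\tau\phi\geq1$ almost everywhere along almost every $\gamma_y$. Integration and continuity give $w\geq0$ on $\Omega$. The same inequality gives
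\[
V^\mu\nabla_\mu w=V^\mu u_\mu-1\geq0 .
\]
For $q\in\Omega$ and $\delta>0$, take the test function
\begin{equation}
\chi=(w-\delta)_+\,(d_q-\delta)_+ ,
\end{equation}
where $(\cdot)_+$ is the positive part. Its support lies in the compact set $J^+(q)\cap J^-(\Sigma)$ and avoids both $\Sigma$ and the boundary of $I^+(q)$. By (a), it is admissible in (\ref{weak}). Almost everywhere on the open set $\chi>0$,
\begin{eqnarray*}
V^\mu\nabla_\mu\chi&=&(d_q-\delta)V^\mu\nabla_\mu w+(w-\delta)V^\mu\nabla_\mu d_q\\
&\geq& w-\delta\;>\;0,
\end{eqnarray*}
while $\nabla_\mu\chi=0$ almost everywhere on its complement. This contradicts (\ref{weak}) for $V^\mu$ unless $\chi\equiv0$. As $q$ and $\delta$ are arbitrary, $w=0$ and $V^\mu=u^\mu$. Applying (\ref{weak}) off the cut locus then gives $\theta\geq0$. The second law has played the role of the entropy condition for Hamilton-Jacobi equations \cite{Lions}, and the flow is a time reverse of the adhesion model of structure formation \cite{Adhesion}.

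Finally, assume the strong energy condition, $(\tilde T_{\mu\nu}-\frac12\tilde Tg_{\mu\nu})v^\mu v^\nu\geq0$ for timelike $v^\mu$. It holds for dust, radiation, collisionless or collisional gases, and electromagnetic fields. Then (\ref{EFE}) gives $R_{\mu\nu}u^\mu u^\nu\geq-\Lambda$. As in the singularity theorems with $\Lambda>0$ \cite{AG}, we read Raychaudhuri's equation towards the past:
\begin{eqnarray}
\partial_\tau\theta&=&\tfrac13\theta^2+\sigma_{\mu\nu}\sigma^{\mu\nu}+R_{\mu\nu}u^\mu u^\nu\nonumber\\
&\geq&\tfrac13(\theta+3H_\Lambda)(\theta-3H_\Lambda).\label{Ray}
\end{eqnarray}
Thus $(\theta-3H_\Lambda)\exp[-\frac13\int_0^\tau(\theta+3H_\Lambda)d\tau']$ is non-decreasing. Since $\theta=K$ at $\tau=0$, the condition $K\geq3H_\Lambda$ implies $\theta\geq3H_\Lambda$ up to the cut locus.

No smaller constant will do. In global de Sitter space, $a\propto\cosh H_\Lambda t$, the slice $t=t_1$ has $K=3H_\Lambda\tanh H_\Lambda t_1$, which is arbitrarily close to $3H_\Lambda$. There $d=t_1-t$, and $\theta<0$ for $t<0$. Collecting these facts, we reach our main result:

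\vspace{0.1cm}
\noindent(II) {\it An irreversible free stream normal to $\Sigma$ exists if and only if $\theta\geq0$ off the cut locus. It is then unique and given by (\ref{flow}). In any $\Lambda$ solution whose matter obeys the strong energy condition, it exists whenever}
\begin{equation}\label{K}
K\geq3H_\Lambda=\sqrt{3\Lambda}\quad\mbox{on }\Sigma ,
\end{equation}
{\it and it has $\Gamma\geq3H_\Lambda$. The entire past of $\Sigma$ is then an exact two-stream creation cosmology without $\Lambda$, obeying the second law at every event. The constant in (\ref{K}) is optimal.}
\vspace{0.1cm}

If a smooth dust flow is orthogonal to $\Sigma$ and nowhere contracts, it is itself an irreversible free stream. Uniqueness then gives $u^\mu=U^\mu$, and by (\ref{split}) the LSC model is recovered.

At this point one may ask how restrictive (\ref{K}) is. It concerns a single slice and places no bound on the density contrast. For the metric $ds^2=e^{2\Phi}dt^2-a^2e^{-2\Psi}d{\bf x}^2$, the slices have $K=3e^{-\Phi}(H-\dot\Psi)$. Since $H_\Lambda\simeq0.85H_0$, the condition today is roughly $\dot\Psi\lesssim0.15H_0$. For comparison, a cluster potential of $10^{-5}$ changing over $10^9$ years has $|\dot\Psi|\sim10^{-4}H_0$.

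In strong fields, consider a universe with the topology of a three-torus. The Hamiltonian constraint reads
\[
\tfrac23(K^2-3\Lambda)=16\pi GE+|\hat K|^2-{}^{(3)}\!R ,
\]
where $E\geq0$ is the matter energy density and $\hat K$ is the traceless extrinsic curvature. Every metric on the three-torus has ${}^{(3)}\!R\leq0$ somewhere \cite{SY}. Hence {\it every expanding slice of constant mean curvature satisfies (\ref{K})}, however inhomogeneous the matter on it.

An exact example shows (I) and (II) applying together. On a flat slice take $K^i{}_j={\rm diag}(H-2f,H+f,H+f)$, with constant $H>H_\Lambda$ and $f=(b/k)\cos kx$. Then $K=3H$. The constraints are solved by dust with $8\pi GE=3(H^2-H_\Lambda^2-f^2)$ and speed along $x$ given by
\[
v=\pm\frac{2f'}{8\pi GE},
\]
the sign being fixed by the momentum constraint. For small fixed $b\neq0$ and large $k$ we have $E>0$ and $|v|<1$, so the data have a Cauchy development \cite{FB}. At the zeros of $v$ the dust has $\theta_U=3H+v'$, where $v'$ alternates in sign and grows like $k$. The dust therefore contracts in open regions just to the past of the slice. No irreversible mixture with a single velocity reproduces this solution, but the two-stream model does.

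To picture the flow, consider the exterior of a spherical mass $m$. There the metric can be written as $ds^2=dT^2-(dr-v\,dT)^2-r^2d\Omega^2$, with $v^2=2Gm/r+H_\Lambda^2r^2$. The stream $\phi=T$ has
\begin{equation}
\Gamma=\frac{(r^2v)'}{r^2}=3\left(H_\Lambda^2+\frac{G^2m^2}{r^4v^2}\right)^{1/2}.
\end{equation}
While ordinary matter falls in, the created matter flows out, at the escape speed near the mass, and joins the de Sitter expansion far away.

Result (II) says nothing about events that precede no slice satisfying (\ref{K}). Such events can be reached by giving up free fall, which (\ref{steady}) permits because the stream has no inertia. Let $M$ be foliated by smooth, compact, orientable spacelike Cauchy surfaces $t={\rm const}$, with future unit normal $\hat n^\mu$, and suppose that $K>0$ for $t\leq t_a$. Orientable three-manifolds are parallelizable, so there is a smooth unit field $e^\mu$ tangent to the slices. Put $u^\mu=\hat n^\mu\cosh\beta+e^\mu\sinh\beta$ with $\beta=\beta(t)$. Then
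\begin{equation}\label{boost}
\nabla_\mu u^\mu=K\cosh\beta+(\nabla_\mu e^\mu+\beta'\,\hat n^\mu\nabla_\mu t)\sinh\beta .
\end{equation}
By compactness there are $t_b>t_a$ and $\beta_b>0$ such that $K>|\nabla_\mu e^\mu|\tanh\beta_b$ for $t_a\leq t\leq t_b$. Choose $\beta$ smooth and non-decreasing, with $\beta=0$ for $t\leq t_a$, $\beta(t_b)=\beta_b$, and
\[
\beta'(t)>\max_{\rm slice}\frac{|K|\coth\beta_b+|\nabla_\mu e^\mu|}{\hat n^\mu\nabla_\mu t}\qquad(t\geq t_b).
\]
Then (\ref{boost}) is positive everywhere, and we conclude:

\vspace{0.1cm}
\noindent(III) {\it Every $\Lambda$ solution with such a foliation is, as a whole, a smooth two-stream creation cosmology with $\Gamma>0$. No energy condition is needed, and black hole interiors and recollapse are included.}
\vspace{0.1cm}

\noindent This stream is not unique, and its boost may be large.
\vspace{0.2cm}

\noindent {\bf 4\hspace{-0.5em}\llap{\phantom{4}}}\hspace{0pt}\llap{}\ignorespaces
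\vspace{-\baselineskip}

\noindent {\bf 5. Conclusions} - We have carried the equivalence between matter creation and $\Lambda$CDM from perturbations of an FRW background to exact inhomogeneous solutions, with the second law imposed at every event. The main points are the following.

(1) In the CCDM models of Refs. \cite{LJO,LSC}, the equivalence conflicts with the second law once matter contracts. For irrotational dust this has already happened wherever the density exceeds 15 times the mean. Changing the rates cannot cure it, and the smooth part of the matter needs its own velocity.

(2) With that change the equivalence is exact, for any created species and with one universal rate. In the past of any slice that expands at least as fast as flat de Sitter space, the created matter can fall freely. Among irrotational flows normal to that slice, the second law then fixes its motion uniquely.

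(3) The equivalence is gravitational. If the steady stream contained baryons or photons with their usual couplings, scattering would break it. A stream of dark particles leaves every $\Lambda$CDM prediction intact.

Finally, we stress what has not been shown. The constant $\sum_i\alpha_i$ remains a free parameter, and the rate has not been derived from quantum field theory. Moreover, the stream in (II) is fixed by a final condition, as an event horizon is. This reflects a real constraint, since (\ref{Ray}) implies $\theta(x)\geq\int R_{\mu\nu}u^\mu u^\nu d\tau$ along the future path of any element that never contracts. The rate at an event must be large enough to offset the focusing that lies ahead. A microscopic theory of creation that reproduces $\Lambda$ exactly would have to satisfy this constraint, or else give up irrotational free fall.

\end{document}
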